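\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{The Symplectic Cone and Twists of Elliptic Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Dorfmeister and Li on the symplectic cones of $T^2\times\Sigma_k$ and of its fiber sums with minimal elliptic surfaces. We twist the complex structure over one disc in the base, until a given class is the sum of a K\"ahler class and the real part of a holomorphic 2-form. The same argument covers every minimal K\"ahler surface of Kodaira dimension 1 with $p_g>0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented 4-manifold. The classes of its symplectic forms make up the symplectic cone
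\[
\mathcal C_M=\{[\omega]\in H^2(M;\mathbb R)\;\vert\; d\omega=0,\ \omega\wedge\omega>0\},
\]
an open subset of the cone $\mathcal P_M$ of classes of positive square. Early computations of $\mathcal C_M$ are due to McDuff for $S^2$-bundles (\cite{Mc}), to Geiges for $T^2$-bundles over $T^2$ (\cite{Ge}), to Li and Liu for $b^+=1$ (\cite{LL}), and to Li for minimal K\"ahler surfaces of Kodaira dimension 0 (\cite{Li}).

For a nonzero real class $A$ put $\mathcal P^A=\{\alpha\in\mathcal P_M\;\vert\;\alpha\cdot A>0\}$, and put $\mathcal P^0=\mathcal P_M$. On a minimal K\"ahler surface, Seiberg--Witten theory confines $\mathcal C_M$ to $\mathcal P^{c_1(M)}\cup\mathcal P^{-c_1(M)}$. Li asked in \cite{Li} whether this is the only restriction.

\begin{conjecture}\label{conj}
Every minimal K\"ahler surface $M$ satisfies $\mathcal C_M=\mathcal P^{c_1(M)}\cup\mathcal P^{-c_1(M)}$.
\end{conjecture}

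Dorfmeister and Li (\cite{DL1}, Section 4) proved this for
\[
M=T^2\times\Sigma_k\qquad\mbox{and}\qquad M=X\#_{V}(T^2\times\Sigma_k),
\]
where $X$ is a minimal elliptic K\"ahler surface with $p_g=0$ and $V$ is a regular fiber. They first find the classes of those symplectic forms on each summand for which $V$ is symplectic, and then glue. For $X$ this requires Taubes' equivalence of Seiberg--Witten and Gromov invariants, transversality for almost complex structures preserving $V$, and relative inflation.

The product case also follows from work of Friedl and Vidussi (\cite{FV}). Hamilton (\cite{Ha}) determined the closure of the cone for the surfaces $E(2m)$. More recently Dorfmeister and Li (\cite{DL2}) determined the cone for all elliptic surfaces of Kodaira dimension 1 with $p_g>0$ and positive Euler number, including the non-minimal ones. That proof combines sums and inflation with a detailed study of the action of diffeomorphisms on homology.

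In this note we reprove the result of \cite{DL1} (Theorems \ref{product} and \ref{sum}) by working on $M$ itself. Let $F$ be the fiber class, and suppose that $\alpha^2>0$ and $\alpha\cdot F>0$. Replacing $dw$ by $dw+\varphi(z)\,d\bar z$ over a disc in the base changes the complex structure, and adds to each holomorphic 2-form a multiple of $F$ which we are free to prescribe. One choice of these multiples makes $\alpha$ a $(1,1)$-class. All but countably many choices leave no curves outside the fibers. For a choice of the second kind close to the first, the $(1,1)$-part of $\alpha$ is a K\"ahler class, and so $\alpha$ is symplectic.

Besides standard facts on complex surfaces, the construction quotes two general theorems: the K\"ahler criterion of Buchdahl and Lamari, and Moishezon's theorem that singular fibers can be made irreducible by a deformation. It uses no pseudoholomorphic curve theory, inflation or symplectic sum. Gauge theory enters only through the known upper bound on $\mathcal C_M$ recalled above. The auxiliary results of \cite{DL1}, on relative cones when $b^+=1$ and on their behavior under gluing, are not needed and are not reproved. The argument does not depend on the Euler number or on the multiple fibers, so it proves Conjecture \ref{conj} for all surfaces of Kodaira dimension 1 with $p_g>0$ (Theorem \ref{elliptic}).

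The ingredients have a history. The twists are Kodaira's (\cite{Ko}). Their description by adding a 2-form from the base to a holomorphic 2-form is Verbitsky's degenerate twistor deformation (\cite{Ve}, see also \cite{BDV}, \cite{AR}). Adding the real part of a holomorphic 2-form to a K\"ahler form appears in \cite{Dr} and \cite{LZ}. Closest in method is the work on ball packings of Latschev, McDuff and Schlenk (\cite{LMS}) and of Entov and Verbitsky (\cite{EV}). In \cite{EV} one passes to a nearby complex structure with few subvarieties, shows that the $(1,1)$-part of a class is K\"ahler, and then restores the remaining part. What we add is the observation that on an elliptic surface the twists bring every class with $\alpha\cdot F\ne0$ within reach of this method.

Section \ref{relcone} collects what we need about relative cones and K\"ahler classes. The construction is in Section \ref{twist}, and Section \ref{examples} applies it. In the Appendix we check that the fiber sums above are elliptic surfaces.

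\section{The relative symplectic cone}\label{relcone}

We identify homology classes with their Poincar\'e duals. An elliptic surface is a compact complex surface $M$ with a holomorphic map $\pi:M\to B$ onto a curve, whose regular fibers are elliptic curves. We write $V$ for a regular fiber and $F\in H^2(M;\mathbb R)$ for its class. A fiber is called irreducible if its support is, so multiple fibers are allowed. Our reference for complex surfaces is \cite{BHPV}. In particular, a K\"ahler surface has $b^+=2p_g+1$.

\begin{definition}[\cite{DL1}]
The relative symplectic cone $\mathcal C_M^V\subset\mathcal C_M$ consists of the classes of those symplectic forms which restrict to a positive area form on $V$.
\end{definition}

Clearly $\mathcal C_M^V\subset\mathcal P^F$. As observed in \cite{DL1}, equality here settles the conjecture.

\begin{lemma}\label{absolute}
Let $M$ be a minimal K\"ahler elliptic surface with $p_g>0$ and $c_1(M)\neq0$ in $H^2(M;\mathbb R)$. If $\mathcal C_M^V=\mathcal P^F$, then Conjecture \ref{conj} holds for $M$.
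\end{lemma}

\begin{proof}
By the canonical bundle formula $c_1(M)$ is a multiple of $F$. Hence $\mathcal P^{c_1(M)}\cup\mathcal P^{-c_1(M)}=\mathcal P^F\cup\mathcal P^{-F}$, and this lies in $\mathcal C_M$ because $-\omega$ is symplectic whenever $\omega$ is.

The other inclusion is the known upper bound. Since $M$ is minimal K\"ahler, the canonical class $K_\omega$ of any symplectic form is $\pm c_1(M)$ (\cite{Wi}, \cite{FM2}). Since $b^+>1$ and $K_\omega$ is not torsion, $K_\omega\cdot[\omega]>0$ (\cite{Ta}).
\end{proof}

Our source of symplectic forms is the real version of the Nakai--Moishezon criterion.

\begin{theorem}[Buchdahl \cite{Bu}, Lamari \cite{La1}, \cite{La2}]\label{BL}
A compact complex surface with even $b_1$ has a K\"ahler class $\beta_0$. On such a surface, a real $(1,1)$-class $\beta$ is K\"ahler provided that $\beta^2>0$, $\beta\cdot\beta_0>0$, and $\beta\cdot C>0$ for every irreducible curve $C$ with $C^2<0$.
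\end{theorem}

\begin{lemma}\label{tame}
Let $M$ be a K\"ahler elliptic surface without curves of negative square. Let $\alpha$ be a real class with $\alpha\cdot F>0$ whose $(1,1)$-part $\beta$ has $\beta^2>0$. Then $\alpha$ contains a symplectic form which is positive on every regular fiber.
\end{lemma}

\begin{proof}
The class $F$ has type $(1,1)$, so $\beta\cdot F=\alpha\cdot F>0$. By the Hodge index theorem the real $(1,1)$-classes of positive square form two opposite cones. As $F^2=0$ and $F\cdot\beta_0>0$, the class $F$ is positive on the cone containing $\beta_0$ and negative on the other. Thus $\beta\cdot\beta_0>0$, and Theorem \ref{BL} gives a K\"ahler form $\eta$ in the class $\beta$.

By the Hodge decomposition there is a holomorphic 2-form $\Psi$ such that $\omega=\eta+\Psi+\overline\Psi$ represents $\alpha$. Comparing types,
\[
\omega\wedge\omega=\eta\wedge\eta+2\,\Psi\wedge\overline\Psi>0,
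\]
and $\omega$ agrees with $\eta$ on every complex curve.
\end{proof}

\section{The twisting construction}\label{twist}

\begin{theorem}\label{main}
Let $\pi:M\to B$ be a K\"ahler elliptic surface with $p_g>0$ whose fibers are all irreducible. Then every class in $\mathcal P^F$ contains a symplectic form which is positive on every regular fiber. In particular, $\mathcal C_M^V=\mathcal P^F$.
\end{theorem}

Let $H\subset H^2(M;\mathbb C)$ be the space of holomorphic 2-forms, which we identify with their classes. The formula $\|\Omega\|^2=\Omega\cdot\overline\Omega$ defines a Hermitian norm on $H$, and hence one on the dual space $H^*$. For $\ell\in H^*$ and $\Omega\in H$ put
\[
\Omega_\ell=\Omega+\ell(\Omega)F\in H^2(M;\mathbb C).
\]
Since $F^2=0$ and $\Omega\cdot F=0$, we have
\begin{equation}\label{isometry}
\Omega_\ell\cdot\overline{\Psi_\ell}=\Omega\cdot\overline\Psi\qquad\mbox{for all }\Omega,\Psi\in H.
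\end{equation}

\begin{lemma}\label{twistlemma}
For every $\ell\in H^*$ the oriented manifold $M$ has a complex structure $J_\ell$, of K\"ahler type, for which $\pi$ is holomorphic, the fibers are the same complex curves as before, and
\[
H^{2,0}(M,J_\ell)=\{\Omega_\ell\;\vert\;\Omega\in H\}.
\]
\end{lemma}

We deduce the theorem first, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in\mathcal P^F$, scaled so that $\alpha\cdot F=1$. A real class $A$ with $A\cdot F\neq0$ determines a functional $\ell_A\in H^*$ by
\[
\ell_A(\Omega)=-\frac{A\cdot\Omega}{A\cdot F},
\]
so that
\begin{equation}\label{pairing}
A\cdot\Omega_\ell=(A\cdot F)\,(\ell-\ell_A)(\Omega).
\end{equation}
There are only countably many integral classes, and $H^*\ne0$. We can therefore choose $\ell\in H^*$ such that
\[
2\|\ell-\ell_\alpha\|^2<\alpha^2\qquad\mbox{and}\qquad \ell\neq\ell_A\ \mbox{ for all integral $A$ with }A\cdot F\neq0 .
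\]
We check that Lemma \ref{tame} applies to $\alpha$ on $(M,J_\ell)$.

{\bf 1. There are no curves of negative square.} An irreducible curve $C$ in $(M,J_\ell)$ has $C\cdot\Omega_\ell=0$ for all $\Omega\in H$. If $C\cdot F\ne0$, then (\ref{pairing}) gives $\ell=\ell_C$, which we have excluded. So $C\cdot F=0$, and $C$ lies in a fiber. The fibers are irreducible, so the class of $C$ is a multiple of $F$ and $C^2=0$.

{\bf 2. The $(1,1)$-part of $\alpha$ has positive square.} Write the Hodge decomposition of $\alpha$ for $J_\ell$ as $\alpha=\beta+\Psi_\ell+\overline{\Psi_\ell}$, with $\Psi\in H$. Pairing with $\Omega_\ell$ and using (\ref{isometry}) and (\ref{pairing}), we find
\[
(\ell-\ell_\alpha)(\Omega)=\Omega\cdot\overline\Psi\qquad\mbox{for all }\Omega\in H .
\]
Hence $\|\Psi\|=\|\ell-\ell_\alpha\|$, and $\beta^2=\alpha^2-2\|\Psi\|^2>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twistlemma}]
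Take a small disc $D\subset B$ of regular values, with coordinate $z$. Then $\pi^{-1}(D)$ is the quotient of $D\times\mathbb C$ by the maps
\[
(z,w)\mapsto(z,w+m+n\tau(z)),\qquad m,n\in\mathbb Z,
\]
where $\tau$ is a holomorphic map to the upper half plane. These maps change $dw$ by a multiple of $dz$. So $dz\wedge dw$ descends to the quotient, and over $D$ each $\Omega\in H$ equals $f_\Omega\,dz\wedge dw$. The holomorphic function $f_\Omega$ is constant on the compact fibers, so it depends on $z$ only.

For $\varphi\in C_c^\infty(D,\mathbb C)$ consider the functional
\[
\Omega\mapsto\int_D f_\Omega\,\varphi\,dz\wedge d\bar z .
\]
These functionals form a linear subspace of $H^*$. If they all vanish on $\Omega$, then $f_\Omega=0$ and hence $\Omega=0$. So the subspace is all of $H^*$, and we fix a $\varphi$ which gives $\ell$.

Define $J_\ell$ over $D$ by declaring its $(1,0)$-forms to be spanned by
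\[
dz\qquad\mbox{and}\qquad dw+\varphi\,d\bar z .
\]
This span descends to the quotient. It gives the original structure outside the support of $\varphi$, so $J_\ell$ extends to $M$. If $\partial u/\partial\bar z=\varphi$ on $D$, then $(z,w+u(z))$ are local holomorphic coordinates for $J_\ell$. Thus $J_\ell$ is integrable, $\pi$ is holomorphic, and the orientation and the fibers are unchanged. As $b_1(M)$ is even, $J_\ell$ is of K\"ahler type by Theorem \ref{BL}.

For $\Omega\in H$ the form
\[
\Omega+\pi^*(f_\Omega\,\varphi\,dz\wedge d\bar z)
\]
is closed and represents $\Omega_\ell$. It equals $f_\Omega\,dz\wedge(dw+\varphi\,d\bar z)$ over $D$ and $\Omega$ elsewhere, so it has type $(2,0)$ for $J_\ell$. By (\ref{isometry}) the map $\Omega\mapsto\Omega_\ell$ is an injection of $H$ into $H^{2,0}(M,J_\ell)$. Both spaces have dimension $(b^+-1)/2$, so it is onto.
\end{proof}

\section{Symplectic cones of $T^2$-fibrations}\label{examples}

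\subsection{$T^2\times\Sigma_k$}
Theorem \ref{main} applies to the product. Here, however, the forms can be written down, by taking them invariant along the fibers in the spirit of \cite{Ge} and \cite{FV}.

\begin{theorem}\label{product}
Let $M=T^2\times\Sigma_k$ with $k\geq1$, and let $V$ be a fiber of $M\to\Sigma_k$. Then $\mathcal C_M^V=\mathcal P^F$, and Conjecture \ref{conj} holds for $M$.
\end{theorem}

\begin{proof}
Let $x,y$ be coordinates on $T^2=\mathbb R^2/\mathbb Z^2$. By the K\"unneth formula a class $\alpha\in\mathcal P^F$ is represented by
\[
\omega=a\,dx\wedge dy+dx\wedge u+dy\wedge v+\sigma,
\]
where $a=\alpha\cdot F>0$, the forms $u,v$ are closed 1-forms on $\Sigma_k$, and $\sigma$ is a 2-form on $\Sigma_k$. Then
\[
\omega\wedge\omega=2\,dx\wedge dy\wedge(a\sigma-u\wedge v).
\]
The form $a\sigma-u\wedge v$ has integral $\alpha^2/2>0$. Adding an exact form to $\sigma$ turns it into a positive area form, and then $\omega$ is symplectic and positive on the fibers.

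For $k\ge2$ the conjecture follows from Lemma \ref{absolute}. On $T^4$ every class of positive square contains a form with constant coefficients, and this form is symplectic.
\end{proof}

\subsection{Elliptic surfaces with $p_g>0$}
Reducible fibers are removed by the following classical result.

\begin{theorem}[Moishezon \cite{Mo}, Part II; see also \cite{FM1}, Chapter I]\label{nodal}
A relatively minimal elliptic surface can be deformed, through elliptic fibrations, to one in which every singular fiber is a nodal rational curve (type $I_1$) or a multiple of a smooth elliptic curve (type ${}_mI_0$).
\end{theorem}

By Ehresmann's theorem such a deformation gives an orientation preserving diffeomorphism. We can choose it to carry a fibered neighborhood of $V$, fiber by fiber, to a fibered neighborhood of a regular fiber.

\begin{theorem}\label{elliptic}
Let $M$ be a minimal K\"ahler elliptic surface with $p_g>0$. Then $\mathcal C_M^V=\mathcal P^F$. If $M$ has Kodaira dimension 1, then Conjecture \ref{conj} holds for $M$.
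\end{theorem}

\begin{proof}
The surface given by Theorem \ref{nodal} has irreducible fibers and the same $b_1$ and $b^+$ as $M$. So it is K\"ahler with $p_g>0$, and Theorem \ref{main} gives the first claim. The second follows from Lemma \ref{absolute}.
\end{proof}

\subsection{$X\#_V(T^2\times\Sigma_k)$}
Let $X$ be an elliptic surface, and trivialize the fibration over a disc $\Delta$ of regular values. The fiber sum $X\#_V(T^2\times\Sigma_k)$ is obtained by replacing $T^2\times\Delta$ with $T^2\times\Sigma_k^\circ$, where $\Sigma_k^\circ$ is $\Sigma_k$ with an open disc removed. It is again fibered by tori, and we still write $V$ for a regular fiber.

\begin{theorem}\label{sum}
Let $X$ be a minimal elliptic K\"ahler surface, let $k\ge1$, and let $M=X\#_V(T^2\times\Sigma_k)$. Then $M$ underlies a minimal K\"ahler surface, $\mathcal C_M^V=\mathcal P^F$, and
\[
\mathcal C_M=\mathcal P^{c_1(M)}\cup\mathcal P^{-c_1(M)} .
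\]
\end{theorem}

\begin{proof}
By Lemma \ref{handles} in the Appendix, $M$ is an elliptic surface with irreducible fibers over a curve of positive genus. It is minimal, since any rational curve lies in a fiber and so has square zero.

The Mayer--Vietoris sequence gives $b_1(M)=b_1(X)+2k$, so $M$ is K\"ahler. The sum changes neither the Euler number nor the signature. Hence $b^+(M)=b^+(X)+2k\geq3$, that is, $p_g(M)>0$. Theorem \ref{main} now gives $\mathcal C_M^V=\mathcal P^F$.

If $c_1(M)\neq0$ in real cohomology, Lemma \ref{absolute} finishes the proof. Otherwise $M$ is a minimal K\"ahler surface of Kodaira dimension 0 with $p_g>0$ and $b_1>0$. It is then a torus, and $\mathcal C_M=\mathcal P_M$ by Theorem \ref{product}.
\end{proof}

\begin{remark}
The theorem of \cite{DL1} is the case $p_g(X)=0$. Even then the handles give $p_g(M)>0$, so $M$ has twists to choose from although $X$ has none. In the trivial case $k=0$ one has $M=X$ and $b^+=1$, and the cone was already known from \cite{LL}.
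\end{remark}

\section{Appendix}

For Conjecture \ref{conj} to apply to a fiber sum, the sum has to be a complex surface. This is well known, and can be read off from the smooth classification of elliptic fibrations (see \cite{FM1}). We include a direct construction for completeness.

\begin{lemma}\label{handles}
Let $X\to B$ be a relatively minimal elliptic surface over a curve of genus $g$, and let $k\geq1$. Then $X\#_V(T^2\times\Sigma_k)$ is diffeomorphic to an elliptic surface with irreducible fibers over a curve of genus $g+k$, by an orientation preserving diffeomorphism taking $V$ to a regular fiber.
\end{lemma}

\begin{proof}
By Theorem \ref{nodal} we may assume that all singular fibers have type $I_1$ or ${}_mI_0$. The number $d$ of nodal fibers is the Euler number of $X$, which is a multiple of 12. Near every point of $B$ other than these $d$ critical values, the period $\tau$ of the fibers is a holomorphic map to the upper half plane $\mathfrak h$. This includes the points below multiple fibers. The $j$-invariant $j(\tau)$ is a meromorphic function on $B$ with exactly $d$ poles, all simple.

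We claim that $d\tau$ vanishes somewhere. If $d=0$, then $j(\tau)$ is constant, and so is $\tau$. Suppose that $d\geq12$ and that $d\tau$ never vanishes. Then the degree $d$ map $j(\tau):B\to\mathbb{CP}^1$ has local degree 3 at the points over $0$, local degree 2 at the points over $1728$, and no other ramification. The Riemann--Hurwitz formula gives
\[
2g-2=-2d+\frac{2d}3+\frac d2\leq-10,
\]
which is impossible.

In a suitable coordinate $z$ centered at a zero of $d\tau$, we therefore have $\tau(\zeta z)=\tau(z)$, where $\zeta=e^{2\pi i/r}$ for some $r\geq2$. Let $U$ be a small open sector with vertex $z=0$ and angle strictly between $2\pi/r$ and $2\pi$. It consists of regular values, and it contains a pair of disjoint closed discs $D$ and $\zeta D$. Since $U$ is contractible and Stein, the fibration has a holomorphic section over $U$. Thus $X|_U=\tau^*\mathcal E$, where $\mathcal E\to\mathfrak h$ is the family of curves $\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

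Let $W\to D$ be a double cover branched at $2k$ interior points. It has genus $k-1$ and splits into two sheets near the boundary. Remove the interiors of $D$ and $\zeta D$ from $U$ and glue in $W$, attaching one sheet by $z$ and the other by $\zeta z$. The result is a Riemann surface $U'$ diffeomorphic to $U\#\Sigma_k$. Because $\tau(\zeta z)=\tau(z)$, the map $\tau$ on the complement of the discs and the composition $W\to D\to\mathfrak h$ fit together to a holomorphic map $\tau':U'\to\mathfrak h$.

Now replace $\tau^*\mathcal E\subset X$ by $\tau'^*\mathcal E$. This gives an elliptic surface with the same singular fibers as $X$. Writing $w=x+\tau y$ trivializes $\mathcal E$ as a smooth bundle. So in smooth terms we have replaced $T^2\times U$ by $T^2\times(U\#\Sigma_k)$, which is the fiber sum.
\end{proof}

\end{document}
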